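\documentclass{amsart}

\title[Riemann Surfaces of Infinite Genus]{Proper Embeddings into $\mathbb{C}^2$ of Some Riemann Surfaces of Infinite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\def\d{{\delta}}
\def\e{{\epsilon}}
\def\Aut{{\mathrm{Aut}}}
\def\id{{\mathrm{id}}}

\begin{document}

\begin{abstract}
Let $D$ be a finitely connected planar domain with no point as a boundary component. We prove that every closed complex curve in $D\times\CC$ with bounded second coordinate admits a proper holomorphic embedding into $\CC^2$. The genus may be infinite, and no boundary regularity is assumed. In particular, a two-sheeted branched covering of $D$ embeds properly into $\CC^2$ whenever its bounded holomorphic functions separate points.
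\end{abstract}

\maketitle

\section{Introduction, Main Results and Notation}

The conjecture of Forster and Bell--Narasimhan \cite{fo,bn} asserts that every open Riemann surface is biholomorphic to a closed complex curve in $\CC^2$. Wold \cite{w2} divided the question into two parts:

\medskip
(a) Decide which non-closed curves in $\CC^2$ can be re-embedded as closed ones.

(b) Realize a given Riemann surface as such a curve.
\medskip

For curves with smooth compact boundary, (a) was treated under additional hypotheses by \v{C}erne and Forstneri\v{c} \cite{cf} and by Wold \cite{w2}, and in general by Forstneri\v{c} and Wold \cite{fw1}. Many domains in the sphere, in tori and in other compact surfaces are now known to embed properly \cite{gs,w1,w3,ma,fw2,kp,af}. All these surfaces have finite genus. Alarc\'on and L\'opez \cite{al} showed that every topological type occurs, but their construction changes the complex structure. We know of no earlier result giving proper embeddings of a class of prescribed surfaces of infinite genus, apart from surfaces like $y^2=f(t)$ with $f$ entire, which are closed curves to begin with.

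Here we solve (a) for a class of curves with no restriction on the genus. We do not settle the conjecture, and we make no progress on (b) for bordered surfaces.

The cluster set of a curve of infinite genus need not resemble a curve, so we only ask that it lie in a tube. Let $\gamma_i=(z_i,w_i)\colon\RR\to\CC^2$, $i=1,\dots,m$, be real analytic, let $\e\geq0$, and put
$$
V=\bigcup_{i=1}^m\bigcup_{s\in\RR}\{(z_i(s),w);\ |w-w_i(s)|\leq\e\},\qquad V_r=V\cap\{|z|\leq r\}.
$$
We call $V$ a \emph{system of tubes} if there is an $r_0>0$ such that the following hold.

\medskip
(T1) The derivatives $z_i'$ have no zeros, and the discs belonging to distinct pairs $(i,s)$ are disjoint.

(T2) Each set $\{s;\ |z_i(s)|\leq r_0\}$ is a compact interval, and $|z_i(s)|$ increases strictly to infinity as $s$ moves away from it on either side. The $2m$ unbounded arcs traced in this way in the $z$-plane, called the \emph{tails}, are pairwise disjoint.

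(T3) The set $V_{r_0}$ is polynomially convex.
\medskip

The basic example is the product of $\RR$ with a closed disc. We say that a Riemann surface $M\subset\CC^2$ \emph{has unbounded ends} if, for every compact $Q\subset M$, each component of $M\setminus Q$ is either relatively compact in $M$ or unbounded in $\CC^2$.

\begin{theorem}\label{main}
Let $V$ be a system of tubes, and let $M$ be a Riemann surface with unbounded ends which is a closed complex submanifold of $\CC^2\setminus V$. Then there is a Fatou-Bieberbach domain $\Omega$ with $M\subset\Omega\subset\CC^2\setminus V$. Consequently $M$ embeds properly holomorphically into $\CC^2$. The embedding can be chosen arbitrarily close to the inclusion on a given compact subset of $M$.
\end{theorem}

In the next two theorems $D$ is a domain in the Riemann sphere whose complement is a finite, nonempty union of disjoint continua, none of them a point, and $\HH$ is the upper half-plane.

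\begin{theorem}\label{curves}
Let the Riemann surface $X$ be a closed complex submanifold of $D\times\CC$ on which the second coordinate is bounded. Then $X$ embeds properly holomorphically into $\CC^2$. The same holds if $X$ is closed in $\HH\times\CC$ and the second coordinate is bounded over every bounded subset of $\HH$.
\end{theorem}

When $D$ is the disc, this removes from Theorem 1.2 of \cite{cf} both the finiteness of the topology and all assumptions of boundary regularity.

A sequence $\{a_j\}\subset D$ satisfies the \emph{Blaschke condition} if $\sum_jG(\cdot,a_j)\not\equiv\infty$, where $G$ is the positive Green function of $D$. A sequence in the disc or in $\HH$ satisfies it \emph{at a boundary point} $x$ if the distances to the boundary of the $a_j$ in some neighborhood of $x$ have a finite sum.

\begin{theorem}\label{covers}
Let $n\geq2$, let $f$ be holomorphic on $D$ with only simple zeros $a_j$, and let $X$ be a component of $\{(t,y)\in D\times\CC;\ y^n=f(t)\}$. Then $X$ embeds properly holomorphically into $\CC^2$ in each of the following cases:

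(i) $\{a_j\}$ satisfies the Blaschke condition;

(ii) $D$ is the unit disc, and $\{a_j\}$ satisfies the Blaschke condition at every boundary point with at most one exception.

In particular, a two-sheeted branched covering of $D$ whose points are separated by bounded holomorphic functions embeds properly holomorphically into $\CC^2$.
\end{theorem}

If $f$ has infinitely many zeros then $X$ has infinite genus, and its handles may accumulate over every point of $\partial D$. Such coverings of the disc are classical examples in the study of bounded analytic functions; see \cite{sta}. Remark \ref{sharp} shows that the method cannot cover arbitrary branch sets.

Our proof follows the scheme of \cite{w2}: alternately one absorbs a larger piece of $M$ and pushes $V$ out of a larger ball. When $V$ is a union of curves, the polynomial convexity needed for the second step is automatic. For tubes it is not. We therefore carry it along as part of the induction, as is done in \cite{fw3}, and we restore it after each step by squeezing the tubes onto curves.

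\medskip
The coordinates on $\CC^2$ are $(z,w)$. We write $B_R$ and $\triangle_R$ for the open ball and disc of radius $R$ about the origin, $\widehat K$ for the polynomial hull of a compact set $K$, and $\|\cdot\|_K$ for the supremum of the euclidean norm on $K$. By a Fatou-Bieberbach domain we mean a domain $\Omega\neq\CC^2$ in $\CC^2$ which is biholomorphic to $\CC^2$.

\section{Fatou-Bieberbach Domains and Polynomial Convexity}

Besides the theorems of Oka--Weil and Mergelyan we use the following two results.

\medskip
\emph{The Anders\'en--Lempert theorem} (in the form of Forstneri\v{c} and Rosay \cite{fr}; see \cite[Theorem 4.12.1]{f}). Let $\varphi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighborhood of a compact set $A\subset\CC^2$ into $\CC^2$, with $\varphi_0=\id$. If every $\varphi_t(A)$ is polynomially convex, then $\varphi_1$ is a uniform limit on $A$ of automorphisms of $\CC^2$.

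\medskip
\emph{Stolzenberg's theorem} \cite{sto}. Let $A\subset\CC^2$ be compact and polynomially convex, and let $\gamma$ be a finite union of compact smooth curves. Then $\widehat{A\cup\gamma}\setminus(A\cup\gamma)$ is either empty or a purely one-dimensional analytic subset of $\CC^2\setminus(A\cup\gamma)$. If the restriction map $\check H^1(A\cup\gamma,\mathbb Z)\to\check H^1(A,\mathbb Z)$ is injective, then $A\cup\gamma$ is polynomially convex.

\medskip
We also recall that adding finitely many points to a polynomially convex set leaves it polynomially convex. The next two lemmas are standard.

\begin{lemma}\label{split}
Let $A_1,A_2\subset\CC^2$ be disjoint compact sets with polynomially convex union. Then each $A_j$ is polynomially convex, and there are disjoint open sets $U_j\supset A_j$ such that $C_1\cup C_2$ is polynomially convex for all polynomially convex compact sets $C_j\subset U_j$.
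\end{lemma}
\begin{proof}
By the Oka--Weil theorem there is a polynomial $P$ such that $A_1\subset U_1:=\{|P|<1/3\}$ and $A_2\subset U_2:=\{|P-1|<1/3\}$. Let $C_j\subset U_j$ be compact. The hull of $C_1\cup C_2$ lies in $U_1\cup U_2$, and by Runge's theorem the characteristic functions of $U_1$ and $U_2$ are uniform limits there of polynomials in $P$. Hence $\widehat{C_1\cup C_2}\cap U_j=\widehat C_j$, which gives both claims.
\end{proof}

\begin{lemma}\label{fibre}
Let $E\subset\CC$ be the union of $\overline\triangle_r$ and finitely many disjoint compact arcs, each meeting $\overline\triangle_r$ only at one endpoint. Let $A\subset E\times\CC$ be compact. Assume that $A\cap\{|z|\leq r\}$ is polynomially convex, and that the fibre of $A$ over each point of $E\setminus\overline\triangle_r$ is a closed disc or a point. Then $A$ is polynomially convex.
\end{lemma}
\begin{proof}
Let $q=(z_0,w_0)\in\widehat A$. Since $\CC\setminus E$ is connected, $z_0\in E$. Put $F=\overline\triangle_r$ if $|z_0|\leq r$, and $F=\{z_0\}$ otherwise. Mergelyan's theorem gives a uniform limit $g$ of polynomials on $E$ with $g=1$ on $F$ and $|g|<1$ on $E\setminus F$. For every polynomial $P$ and every $k$ we have $|P(q)|\leq\|g^kP\|_A$. Letting $k\to\infty$ we see that $q$ is in the hull of $A\cap(F\times\CC)$, and this set is polynomially convex.
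\end{proof}

For the rest of this section and the next, $V$ and $M$ are as in Theorem \ref{main}. We call a compact set $K\subset\CC^2$ \emph{admissible} if $K\cap V=\emptyset$ and $K\cup V_r$ is polynomially convex for all sufficiently large $r$. By (T2), (T3) and Lemma \ref{fibre}, $V_r$ is polynomially convex for all $r\geq r_0$, so the empty set is admissible. By Lemma \ref{split}, admissible sets are polynomially convex. The two conditions of \cite{w2} are replaced by the following.

\medskip
\emph{Condition 1}: If $K$ is admissible, $L\subset\CC^2$ is compact and polynomially convex, and $\d>0$, then there is a $\Theta\in\Aut(\CC^2)$ such that $\|\Theta-\id\|_K<\d$ and $\Theta^{-1}(L)$ is admissible.

\medskip
\emph{Condition 2}: If $K$ is admissible and $Q\subset M$ is compact, then $K\cup Q$ is contained in an admissible set.

\begin{proposition}\label{fb}
Assume Conditions 1 and 2. Given a compact set $Q_0\subset M$ and $0<\d<1$, there are a domain $\Omega$ with $M\subset\Omega\subset\CC^2\setminus V$ and a biholomorphism $\Phi\colon\Omega\to\CC^2$ with $\|\Phi-\id\|_{Q_0}<\d$.
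\end{proposition}
\begin{proof}
We use the push-out method; compare \cite[Section 4.4]{f}. Exhaust $M$ by compact sets $Q_0\subset Q_1\subset\cdots$, and start with $\Phi_0=\id$ and $L_0=\emptyset$.

Suppose that $\Phi_j\in\Aut(\CC^2)$ and an admissible set $L_j$ are given. Condition 2 provides an admissible set $K_j\supset L_j\cup Q_j$. Choose $R_{j+1}>j+2$ with $\Phi_j(K_j)\subset B_{R_{j+1}-2}$. We apply Condition 1 to $K_j$ and $L=\Phi_j^{-1}(\overline B_{R_{j+1}})$, and put $\Phi_{j+1}=\Phi_j\circ\Theta$. Then $L_{j+1}:=\Phi_{j+1}^{-1}(\overline B_{R_{j+1}})$ is admissible, and we can arrange that
$$
\|\Phi_{j+1}-\Phi_j\|_{K_j}<2^{-j-2}\d.
$$
In particular $\Phi_{j+1}(K_j)\subset B_{R_{j+1}-1}$, so $K_j$ lies in the interior of $L_{j+1}$.

The set $\Omega=\bigcup L_j=\bigcup K_j$ is open, contains $M$ and misses $V$. The maps $\Phi_j$ converge locally uniformly on $\Omega$ to a holomorphic map $\Phi$ with $\|\Phi-\id\|_{Q_0}<\d$. For $j\geq1$ write $\Phi\circ\Phi_j^{-1}=\id+g_j$ on $\overline B_{R_j}$. There $|g_j|\leq1/2$, so $\|dg_j\|\leq1/2$ on $\overline B_{R_j-1}$ by the Cauchy estimates. Hence $\id+g_j$ is injective on $\overline B_{R_j-1}$, and by the contraction principle its image contains $B_{R_j-2}$. Thus $\Phi$ is injective on every $K_{j-1}$, and $\Phi(\Omega)=\CC^2$.
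\end{proof}

\section{Proof of Theorem \ref{main}}

To verify Condition 1 we first move a compact part of $V$, and then precompose with a fibre-preserving automorphism which takes care of the rest. For curves this device is Lemma 1 of \cite{w1}; see also \cite{bf}. The additional points here are that the second automorphism contracts the fibres, and that both steps keep control of polynomial convexity.

\begin{proposition}\label{push}
Condition 1 holds.
\end{proposition}
\begin{proof}
Fix $r>r_0$ such that $K\subset\triangle_r\times\CC$ and $K\cup V_r$ is polynomially convex.

\medskip
\emph{Step 1. There is a $\psi\in\Aut(\CC^2)$ with $\|\psi-\id\|_K<\d$ such that $L':=\psi^{-1}(L)$ is disjoint from $V_r$ and $L'\cup V_r$ is polynomially convex.}

Let $I_i$ be the interval $\{s;\ |z_i(s)|\leq r\}$, and let $\Sigma_i=I_i\times\{|y|\leq\e\}\subset\CC^2$. The map
$$
\tau_i(s,y)=(z_i(s),w_i(s)+y)
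$$
extends holomorphically to a neighborhood of the convex set $\Sigma_i$. By (T1) it is injective on $\Sigma_i$ and has nonzero Jacobian there, so it is biholomorphic on some convex neighborhood $O_i$ of $\Sigma_i$. We take these neighborhoods so small that the sets $\tau_i(O_i)$ are disjoint from each other and from a neighborhood of $K$. The components of $V_r$ are the sets $\tau_i(\Sigma_i)$. Choose a point $o_i\in\Sigma_i$ and put $q_i=\tau_i(o_i)$.

The set $\CC^2\setminus K$ is connected, so the points $q_i$ can be moved along disjoint smooth paths in it to points outside $L$. Use translations near the moving points and the identity near $K$. The Anders\'en--Lempert theorem gives $\psi_2\in\Aut(\CC^2)$ with $\|\psi_2-\id\|_K<\d$ and $\psi_2(q_i)\notin L$ for all $i$. By Lemma \ref{split} the set $\{q_1,\dots,q_m\}$ has a neighborhood $W$, disjoint from $\psi_2^{-1}(L)$, such that $\psi_2^{-1}(L)\cup C$ is polynomially convex for every polynomially convex compact set $C\subset W$.

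For $0<\lambda\leq1$ let $\varphi_\lambda$ be the identity near $K$, and on $\tau_i(O_i)$ let it be the conjugate by $\tau_i$ of the dilation $x\mapsto o_i+\lambda(x-o_i)$. Then $\varphi_\lambda(V_r)\subset V_r$. The components of $\varphi_\lambda(V_r)$ are convex in the charts $\tau_i$, so this set is convex with respect to functions holomorphic near $V_r$. As $V_r$ is polynomially convex, so is $\varphi_\lambda(V_r)$, by the Oka--Weil theorem. By Lemma \ref{split} the same is true of $K\cup\varphi_\lambda(V_r)$.

For small $\lambda$ we have $\varphi_\lambda(V_r)\subset W$. The Anders\'en--Lempert theorem therefore gives $\psi_1\in\Aut(\CC^2)$, as close to the identity on $K$ as we wish, with $\psi_1(V_r)\subset W$. The disjoint union $\psi_2^{-1}(L)\cup\psi_1(V_r)$ is then polynomially convex, and $\psi=\psi_2\circ\psi_1$ has the required properties.

\medskip
\emph{Step 2. Arcs over the tails which avoid $L'$.}

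Choose $r'>r$ with $L'\subset\triangle_{r'}\times\CC$. Let $\Gamma$ be the union of the $2m$ disjoint arcs in which the tails meet $\{r\leq|z|\leq r'\}$. The fibre of $V$ over $z\in\Gamma$ is a single closed disc of radius $\e$, whose center $c(z)$ depends continuously on $z$.

There is a smooth function $\sigma\colon\Gamma\to\CC$ whose graph misses $L'$ and which equals $c$ at the endpoints on $\{|z|=r\}$. Indeed, each fibre $L'_z=\{w;\ (z,w)\in L'\}$ is polynomially convex, so its complement in $\CC$ is connected. At an endpoint $z_0$ with $|z_0|=r$ we have $c(z_0)\notin L'_{z_0}$. Join $c(z_0)$ by a path in $\CC\setminus L'_{z_0}$ to a point $w_*$ with $|w_*|>\max_{L'}|w|$. This path misses $L'_z$ for all $z$ near $z_0$. We let $\sigma$ run through it over a short initial subarc, and remain equal to $w_*$ afterwards.

The graph $\Lambda$ of $\sigma$ consists of disjoint smooth arcs, each meeting $L'\cup V_r$ in just one endpoint. So $L'\cup V_r\cup\Lambda$ deformation retracts onto $L'\cup V_r$, and it is polynomially convex by Stolzenberg's theorem. By Lemma \ref{split} there is an open set $U\supset V_r\cup\Lambda$, disjoint from $L'$, such that
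\begin{equation}\label{stable}
L'\cup C\ \text{ is polynomially convex for every polynomially convex compact }C\subset U.
\end{equation}

\medskip
\emph{Step 3. Squeezing the tubes into $U$.}

There is a continuous function $b\colon\Gamma\to(-\infty,0]$, vanishing where $|z|=r$, such that
$$
\{(z,w);\ z\in\Gamma,\ |w-\sigma(z)|\leq\e e^{b(z)}\}\subset U.
$$
To see this, note that the discs of radius $\e$ about $\sigma(z)$ lie in $U$ when $z\in\Gamma$ is close to $\{|z|=r\}$, and that discs of some fixed smaller radius lie in $U$ for all $z\in\Gamma$. It suffices to let $b$ decrease quickly to a large negative constant.

Put $a=\sigma-e^bc$ on $\Gamma$, and extend $a$ and $b$ by zero to continuous functions on $E=\overline\triangle_r\cup\Gamma$. The map $(z,w)\mapsto(z,e^{b(z)}w+a(z))$ is the identity over $\overline\triangle_r$, and it sends $V_{r'}$ onto a compact subset of $U$. Since $\CC\setminus E$ is connected, Mergelyan's theorem lets us approximate $a$ and $b$ uniformly on $E$ by polynomials $\tilde a$ and $\tilde b$. If the approximation is good enough, the automorphism
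$$
S(z,w)=(z,e^{\tilde b(z)}w+\tilde a(z))
$$
satisfies $S(V_{r'})\subset U$ and $\|\psi\circ S-\id\|_K<\d$.

As $S$ preserves $z$ and $L'\subset\triangle_{r'}\times\CC$, we get $S(V)\cap L'=\emptyset$. The set $S(V_{r'})$ is polynomially convex, so $L'\cup S(V_{r'})$ is polynomially convex by (\ref{stable}). By Lemma \ref{fibre} the same holds for $L'\cup S(V_{r''})$ whenever $r''\geq r'$. Thus $S^{-1}(L')$ is admissible, and we take $\Theta=\psi\circ S$.
\end{proof}

The next argument is adapted from Proposition 1 of \cite{w2}.

\begin{proposition}\label{absorb}
Condition 2 holds.
\end{proposition}
\begin{proof}
Since $M$ is closed in $\CC^2\setminus V$, the set $K\cap M$ is compact. Choose a smoothly bounded compact domain $N\subset M$ whose interior contains $Q\cup(K\cap M)$, and such that no component of $M\setminus N$ is relatively compact in $M$. We show that $K\cup N$ is admissible.

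Let $r$ be so large that $A=K\cup V_r$ is polynomially convex. Choose a smoothly bounded compact domain $N'\subset M$ containing $N$ in its interior, and put
$$
Y=\widehat{A\cup\partial N},\qquad Y'=\widehat{A\cup\partial N'}.
$$
The maximum principle gives $N\subset Y\subset Y'$ and $N'\subset Y'$. We must prove that $Y=A\cup N$. By Stolzenberg's theorem $Y\setminus(A\cup\partial N)$ is an analytic curve in $\CC^2\setminus(A\cup\partial N)$. Let $Z$ be the union of those of its irreducible components which are not contained in $N$.

First, $Z\cap M$ is at most countable. For $Z\cap N$ this holds because $N\setminus(A\cup\partial N)$ is itself an analytic curve in $\CC^2\setminus(A\cup\partial N)$. A component of $M\setminus N$ is disjoint from $A\cup\partial N$ and is unbounded. It is therefore not contained in $Y$, and by the identity principle it meets $Y$ in a discrete subset.

Now let $q\in\partial N$. Then $q\notin A\cup\partial N'$, so near $q$ the set $Y'$ is an analytic curve containing $M$. In a small ball about $q$ we may write $Y'=M\cup Z'$, where $Z'$ is a closed analytic subset, possibly empty, with $Z'\cap M\subset\{q\}$. Since $Z\setminus M$ is dense in $Z$, we have $\overline Z\subset Z'$ in this ball. It follows that $F=\overline Z\cap\partial N$ is finite.

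The curve $Z$ is bounded and $\overline Z\setminus Z\subset A\cup F$. By the maximum principle $Z\subset\widehat{A\cup F}=A\cup F$. But $Z$ is disjoint from $A\cup\partial N$, so $Z=\emptyset$.
\end{proof}

\emph{Proof of Theorem \ref{main}:} By Propositions \ref{push} and \ref{absorb} we may apply Proposition \ref{fb}. Since $\Omega\subset\CC^2\setminus V$, the surface $M$ is a closed submanifold of $\Omega$, and so $\Phi|_M$ is a proper holomorphic embedding. \hfill$\square$

\section{Proof of Theorem \ref{curves}}

To pass from $D\times\CC$ to the setting of Theorem \ref{main} we need a function with a pole on each boundary curve of $D$. Sending boundary points to infinity in this way is the idea of \cite{w1,w2}. In our case the function must also be free of critical points, because we embed a whole product neighborhood of $D\times\{0\}$.

By Koebe's theorem for finitely connected domains we may assume that $D\subset\CC$ is bounded, and that its boundary consists of disjoint circles $\partial_1,\dots,\partial_m$. Choose points $p_j\in\partial_j$ at which the tangent lines are pairwise non-parallel. Let $c_j$ be the unit tangent vector at $p_j$ for which $ic_j$ points into $D$.

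\begin{lemma}\label{zeta}
There is a rational function $\zeta$ which is locally injective near $\overline D$ as a map to the sphere, and whose poles in $\overline D$ are exactly $p_1,\dots,p_m$. Its residue at $p_j$ is a positive multiple of $c_j^2$.
\end{lemma}
\begin{proof}
For $\kappa>0$ let $\rho(u)=1/u+\kappa/(u+i)$. The zeros of $1+\rho'$ are the four roots of
$$
(u^2-1)(u+i)^2-\kappa u^2.
$$
As $\kappa\to0$, two of them tend to $-i$. The derivative of $(u^2-1)(u+i)^2$ equals $4i$ at both $u=1$ and $u=-1$, so the other two are $\pm1-i\kappa/4+O(\kappa^2)$. Fix $\kappa$ so small that all four lie in the open lower half-plane. For small $\lambda>0$ define
$$
\zeta(t)=t+\sum_{j=1}^m\lambda c_j\,\rho\Big(\frac{t-p_j}{\lambda c_j}\Big).
$$
The finite poles of $\zeta$ are the simple poles $p_j$ and $p_j-i\lambda c_j$, and the residue at $p_j$ is $\lambda^2c_j^2$. The derivative $\zeta'$ has $2m$ double poles and equals $1$ at infinity, so it has $4m$ zeros.

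In the coordinate $u=(t-p_j)/(\lambda c_j)$ we have $\zeta'=1+\rho'(u)+O(\lambda^2)$ for bounded $u$. By Hurwitz's theorem, for each $j$ four zeros of $\zeta'$ correspond to values of $u$ in a fixed compact subset of the lower half-plane. This accounts for all the zeros. Since $ic_j$ is the inner normal, these zeros and the poles $p_j-i\lambda c_j$ lie outside $\overline D$ when $\lambda$ is small.
\end{proof}

\emph{Proof of Theorem \ref{curves}:} Let $\zeta$ be as in Lemma \ref{zeta}, and put $P=\{p_1,\dots,p_m\}$. By local injectivity and compactness there is a $d>0$ such that $|t-t'|\geq d$ whenever $t\neq t'$ are points of $\overline D$ with $\zeta(t)=\zeta(t')$. For $0<\e<d/2$ the locally biholomorphic map
$$
T(t,y)=(\zeta(t),t+y)
$$
is therefore injective on $(\overline D\setminus P)\times\overline\triangle_\e$. It is also proper on this set. Let
$$
V=T\big((\partial D\setminus P)\times\overline\triangle_\e\big).
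$$

We check that $V$ is a system of tubes when $\e$ is small. Parametrize $\partial_j\setminus\{p_j\}$ by a M\"obius map $t_j\colon\RR\to\CC$, and put $z_j=\zeta\circ t_j$ and $w_j=t_j$. Then (T1) holds. At infinity the rational function $z_j$ has the form $\alpha_js+O(1)$, where $\alpha_j$ is a nonzero real multiple of $c_j$. The $2m$ directions $\pm c_j$ are distinct, so (T2) holds for some $r_0$ independent of $\e$.

For (T3), consider the parts of the curves $(z_j,w_j)$ in $\{|z|\leq r_0\}$. They are disjoint smooth arcs, so by Stolzenberg's theorem their union is polynomially convex. It has a compact polynomially convex neighborhood contained in the disjoint charts $\tau_j(O_j)$ constructed, for $\e=0$, in Step 1 of Proposition \ref{push}; that construction used only (T1). For small $\e$ this neighborhood contains $V_{r_0}$, whose components are convex in the charts. The Oka--Weil theorem now gives (T3).

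After multiplying the second coordinate by a constant we may assume that $X\subset D\times\overline\triangle_\e$. Then $T$ maps $X$ biholomorphically onto a closed complex submanifold $M$ of $\CC^2\setminus V$.

It remains to see that $M$ has unbounded ends. The projection $\pi\colon X\to D$ is proper. Given a compact set $Q\subset X$, choose disjoint annular collars $C_j\subset D\setminus\pi(Q)$ along the circles $\partial_j$. A component of $X\setminus Q$ which is not relatively compact meets some $\pi^{-1}(C_j)$, and hence contains a component of it. The latter is mapped properly, and so surjectively, onto $C_j$, where $\zeta$ is unbounded. Theorem \ref{main} now proves the first assertion.

Finally let $X$ be closed in $\HH\times\CC$, with $y$ bounded over bounded sets. There is an entire function $h$ such that $|y|\leq|e^{h(t)}|$ at all points $(t,y)\in\overline X$ with $t\in\RR$. One may take $h(t)=C+\sum_{k\geq1}(t/k)^{2n_k}$, with $C$ large and $n_k$ increasing fast enough. The automorphism $(t,y)\mapsto(t,ye^{-h(t)})$ maps $X$ onto a closed submanifold of the complement of $V=\RR\times\overline\triangle_1$. Its ends are unbounded by the argument above, with the complement in $\HH$ of a large closed disc contained in $\HH$ serving as the collar. So Theorem \ref{main} applies again. \hfill$\square$

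\section{Branched Coverings - Proof of Theorem \ref{covers}}

\emph{Proof of Theorem \ref{covers}:} If $h$ is holomorphic on $D$, the substitution $y\mapsto ye^{-h/n}$ replaces $f$ by $fe^{-h}$ and does not change the Riemann surface $X$. We use this to reduce both cases to Theorem \ref{curves}.

In case (i) we again take $D$ to be bounded by circles. The function $u=\log|f|+\sum_jG(\cdot,a_j)$ extends harmonically to $D$. Let $q_k$ be the centers of the bounded complementary discs. There are real numbers $\beta_k$ such that $u-\sum_k\beta_k\log|t-q_k|$ has no conjugate periods, and so is the real part of a holomorphic function $h$. Since $G>0$,
$$
|f(t)e^{-h(t)}|\leq\prod_k|t-q_k|^{\beta_k},
$$
and the right side is bounded on $D$.

In case (ii) we replace the disc by $\HH$, sending the exceptional point to infinity. The hypothesis then says that $\sum_{|a_j|\leq r}\mathrm{Im}\,a_j<\infty$ for every $r$. For $k\geq0$ let $b_k$ be the Blaschke product on $\HH$ with the zeros $a_j$ that satisfy $k\leq|a_j|<k+1$. For $k\geq2$ it extends holomorphically and without zeros to $\triangle_k$, so there is a polynomial $P_k$ with $|b_ke^{P_k}-1|<2^{-k}$ on $\overline\triangle_{k-1}$. Put $P_0=P_1=0$. The product $f_0=\prod_kb_ke^{P_k}$ is holomorphic on $\HH$, is bounded on bounded sets, and has the same zeros as $f$. Thus $f_0=fe^{-h}$ for some holomorphic $h$.

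For the last assertion let $\pi\colon X\to D$ be a proper holomorphic map of degree two, with covering involution $\iota$. The functions which are odd under $\iota$ are the sections of a holomorphic line bundle on $D$. This bundle is trivial, and a generator $y$ identifies $X$ with a curve $y^2=f(t)$, where $f$ has simple zeros at the branch values. Suppose that $g$ is bounded and holomorphic on $X$ and that $g\neq g\circ\iota$. Then $(g-g\circ\iota)^2$ descends to a bounded holomorphic function on $D$ which is not identically zero and vanishes at the branch values. These therefore satisfy the Blaschke condition (this classical argument goes back to Selberg and Myrberg), and (i) applies. \hfill$\square$

\begin{remark}\label{sharp}
Some Blaschke hypothesis is unavoidable in this approach. Let $X=\{y^2=f(t)\}\subset\HH\times\CC$, and suppose that the zeros of $f$ violate the Blaschke condition at $x\in\RR$. Then $\overline X$ contains the whole line $\{x\}\times\CC$. For if $(x,y_0)\notin\overline X$, then $1/(y-y_0)$ is bounded on the part of $X$ over a half-disc centered at $x$, and the argument just given yields the Blaschke condition at $x$. If the condition fails at two real points, a domain containing $X$ as a closed subset must therefore omit two parallel lines. By Picard's theorem it is not a Fatou-Bieberbach domain. We do not know whether every two-sheeted branched covering of the disc embeds properly into $\CC^2$.
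\end{remark}

\end{document}
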